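\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\bm{A}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\operatorname{Regret}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\mar}{\mathfrak{m}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

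\title{Minimax Rates for Low-Rank Graphon Estimation\\ and for Interventions without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network on $n$ ordered vertices is sampled from a sparse graphon $\rho W$, where $W$ is $\alpha$-H\"older. We show that the minimax operator-norm risk of estimators of rank at most $R$ has order
\[
\rho\big(n^{-(\alpha\wedge1)/2}+(n^2\rho)^{-\alpha/(2\alpha+1)}+R^{-\alpha-1/2}\big)
\]
for every $\alpha>0$, every $R$ and every $\rho\ge n^{-2}$. For $\alpha>1$ and sparse networks this is polynomially smaller than the bound of Klopp and Noskov. We then study the two questions they left open about targeted interventions in linear-quadratic graphon games: the regret without a spectral gap, and the regret with nonzero baseline heterogeneity. If $n\rho\ge\log n$, the gap-free minimax regret has order $\gamma\rho\, n^{-(\alpha\wedge1)/2}$, where $\gamma$ is the peer effect. It is attained by a low-rank two-stage rule, and it can be polynomially smaller than any bound that is linear in the operator-norm error. For a constant positive baseline, the minimax regret has the order of $\gamma^2$ times the squared operator-norm risk. The proofs use a second-order stability theorem for the intervention problem and an estimator whose resolution follows the degrees.
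\end{abstract}

\section{Introduction}

A planner who subsidizes agents in a network must account for the way each agent's effort spreads to the others. In linear-quadratic games the best use of a fixed budget is determined by the spectral decomposition of the network \citep{GGG}. For large populations, \citet{PO} replaced the network by a graphon, and showed that the planner's problem is tractable when the graphon has low rank. In practice the graphon has to be learned from a sampled network, and two questions arise.
\begin{itemize}
\item[\textbf{(Q1)}] How accurately can an estimator of given rank approximate the graphon in operator norm?
\item[\textbf{(Q2)}] How much welfare must the planner lose by not knowing the graphon?
\end{itemize}

Graphon estimation has mostly been studied in Frobenius and cut norms \citep{GLZ,KTV,Xu,KV,CL}. Questions (Q1) and (Q2) were taken up by \citet{KN}, whose results are the best we know of. Write $\rho$ for the sparsity, $N=n^2\rho$, $\beta=\alpha\wedge1$ and $q=\gamma\rho$. For $\alpha$-H\"older graphons and $n\rho\gtrsim\log n$, their Theorem~6 gives a low-rank estimator with error of order
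\begin{equation}\label{eq:KN}
\rho\big(n^{-\beta/2}+N^{-\beta/(2\beta+1)}\big),
\end{equation}
and their Theorem~7 shows that this is optimal for $\alpha\le1$. Their Theorem~1 bounds the welfare loss, or regret, linearly in the operator-norm error. They obtain a quadratic bound when the baseline heterogeneity $\theta$ is zero and the graphon has a spectral gap. In their Section~5.1 they leave open the case $\theta\ne0$ and the sharp regret without a gap.

We answer (Q1) up to constants for all smoothness levels, and we settle both open questions in the sparsity range of \citet{KN}. The table gives the rates for $n\rho\gtrsim\log n$, with budget $B$ and $\|\theta\|^2\lesssim B$. Each entry of the last column comes with a matching lower bound.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Quantity & \citet{KN} & This paper\\
\hline
Operator-norm risk$/\rho$ & $n^{-\beta/2}+N^{-\beta/(2\beta+1)}$ & $n^{-\beta/2}+N^{-\alpha/(2\alpha+1)}$\\
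Regret$/(qB)$, worst $\theta$ & $n^{-\beta/2}+N^{-\beta/(2\beta+1)}$ & $n^{-\beta/2}$\\
Regret$/(qB)$, constant $\theta>0$ & $n^{-\beta/2}+N^{-\beta/(2\beta+1)}$ & $q\,\big(n^{-\beta}+N^{-2\alpha/(2\alpha+1)}\big)$\\
\hline
\end{tabular}
\end{center}

The second row is the main result. For a Lipschitz graphon and $n\rho=\log n$, no estimator has normalized operator-norm risk below the order $(n\log n)^{-1/3}$, yet the normalized regret can be made of order $n^{-1/2}$. Two effects combine to give this. When $\lambda=\op W$ is large, the top of the spectrum occupies few dimensions. It can be re-estimated accurately, and the remaining error $\varepsilon$ costs only $\varepsilon^2/\lambda$. When $\lambda$ is small, nonnegativity forces the network to have few edges and hence little noise, so $\varepsilon$ is small too.

Several ingredients have antecedents. The planner's problem is a trust-region subproblem, and its optimality conditions are classical \citep{MS}. The quantity we call the margin also governs error bounds and algorithms for that problem \citep{JL,CD}. Splitting the spectrum at a level where there need not be a gap is familiar from principal component analysis \citep{AL,RW}. That small densities can be estimated faster was shown by \citet{PR}, and one-step corrections on held-out data are standard \citep{Bickel}. From \citet{KN} we take two lower-bound devices: warping the latent variables, and adding the regrets under two hypotheses. Interventions under partial information are also studied by \citet{BP}, under spectral conditions and for large budgets, and by \citet{ZPA}, in a model where the planner polls agents.

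Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:games} contains the stability theorem, Section~\ref{sec:est} answers (Q1), and Section~\ref{sec:regret} answers (Q2). All proofs are in the appendices.

\subsubsection*{Notation}
The norm and inner product of $L_2[0,1]$ are $\|\cdot\|$ and $\ip\cdot\cdot$. A kernel and its integral operator share one symbol. We write $f\otimes g$ for the kernel $f(x)g(y)$, $\sym K=(K+K^*)/2$, $\sigma_j(K)$ for the singular values and $\hs K$ for the Hilbert--Schmidt norm. The orthogonal projection onto a subspace $F$ is $P_F$, and $\avg_I f$ is the mean of $f$ over $I$. Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the smoothness parameters $\alpha,H$ and on the stability parameter ($\kappa$ or $q_0$ below), unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Smooth graphons}
A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Since $W\ge0$, its largest eigenvalue equals $\op W$ and has a nonnegative eigenfunction.

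\begin{definition}
Let $\alpha,H>0$ and $\ell=\lceil\alpha\rceil-1$. The class $\Sigma(\alpha,H)$ consists of the graphons whose partial derivatives of orders $1,\dots,\ell$ are bounded by $H$, and whose partial derivatives $DW$ of order $\ell$ satisfy
$|DW(x,y)-DW(x',y')|\le H(|x-x'|^{\alpha-\ell}+|y-y'|^{\alpha-\ell})$.
\end{definition}

This is the usual H\"older ball. Our upper bounds use only the two properties on which \citet{KN} also rely. First,
\begin{equation}\label{eq:holder}
|W(x,y)-W(x',y')|\le H(|x-x'|^\beta+|y-y'|^\beta).
\end{equation}
Second, on each square of side $t$, $W$ is uniformly within $Ct^\alpha$ of a polynomial of degree at most $\ell$.

\subsubsection*{The sampling model}
We use the model of \citet{KN}. Let $\xi_{(1)}\le\dots\le\xi_{(n)}$ be the order statistics of an unobserved uniform sample $\xi$ from $[0,1]$. Given $\xi$, the entries $\bA_{ij}$, $i<j$, of the adjacency matrix are independent Bernoulli variables with means $\rho W(\xi_{(i)},\xi_{(j)})$. The law of $\bA$ is $\P_W$. The sparsity $\rho\in(0,1]$ is known. Throughout, $n\ge36$ and $N=n^2\rho\ge1$.

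\subsubsection*{Three independent views of the network}
Let $m$ be the largest power of two with $3m\le n$, so that $m>n/6$. Let $U_1,\dots,U_m$ be the uniform partition of $[0,1]$, and put $\pi_c(i)=\lfloor(i-1)n/m\rfloor+c$ for $i\le m$ and $c\in\{1,2,3\}$. These are $3m$ distinct vertices. For $(c,c')=(1,2),(1,3),(2,3)$ in turn, define the kernels $Y_1,Y_2,Y_3$ to equal $\bA_{\pi_c(i)\pi_{c'}(j)}/\rho$ on $U_i\times U_j$. Given $\xi$, their $3m^2$ cell values are independent. Put
\[
Q_c=\E[Y_c\mid\xi],\qquad Z_c=Y_c-Q_c,\qquad b=\max_c\|Q_c-W\|_\infty .
\]

\begin{lemma}\label{lem:design}
Let $W\in\Sigma(\alpha,H)$. For $t\ge1$ we have $\P(b>C(t/n)^{\beta/2})\le2e^{-t}$. For $f,g\in L_2[0,1]$,
\begin{equation}\label{eq:var}
\Var(\ip f{Z_cg}\mid\xi)\le36\,\|W\|_\infty\|f\|^2\|g\|^2/N .
\end{equation}
\end{lemma}

\section{Stability of Targeted Interventions}\label{sec:games}

\subsection{The planner's problem}
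Consider the linear-quadratic game with kernel $K$, peer effect $\gamma>0$ and baseline heterogeneity $\theta\in L_2[0,1]$. After an intervention $u$, the equilibrium is $(I-\gamma K)^{-1}(\theta+u)$ and the welfare is
\[
T_K(u)=\tfrac12\ip{M_K(\theta+u)}{\theta+u},\qquad M_K=(I-\gamma K)^{-2};
\]
see \citet{PO}. The planner maximizes $T_K$ subject to $\|u\|^2\le B$. Put
\[
\Reg_K(v)=\max_{\|u\|^2\le B}T_K(u)-T_K(v),\qquad S=\|\theta\|+\sqrt B .
\]
Fix $\kappa<1$. We call $K$ \emph{admissible} if it is compact and self-adjoint, $\gamma\op K\le\kappa$, and the top $\lambda_{\max}(K)\ge 0$ of its spectrum is an eigenvalue. The last condition holds for graphons and for kernels of finite rank.

\begin{lemma}\label{lem:trs}
Let $K$ be admissible. Then $T_K$ has a maximizer, and there is a number $\mu\ge\op{M_K}$ such that every maximizer $u$ satisfies $\|u\|^2=B$ and $M_K(\theta+u)=\mu u$. For $\|v\|^2\le B$,
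\begin{equation}\label{eq:identity}
\Reg_K(v)=\tfrac12\ip{(\mu-M_K)(v-u)}{v-u}+\tfrac12\mu(B-\|v\|^2).
\end{equation}
If $\varphi$ is a unit eigenfunction for $\lambda_{\max}(K)$, the \emph{margin} $\mar(K)=\mu-\op{M_K}$ satisfies
\begin{equation}\label{eq:margin}
\mar(K)\ge\max\left\{\frac{|\ip\theta\varphi|}{\sqrt B},\ \frac{1+\|\theta\|/\sqrt B}{(1+\gamma\op K)^2}-\frac1{(1-\gamma\op K)^2}\right\}.
\end{equation}
\end{lemma}

\subsection{Second-order stability}
In the next theorem $W$ is the true kernel, $K_0$ is a pilot estimate, and $K_1$ is a corrected estimate. Suppose that $\hat\lambda=\lambda_{\max}(K_0)>0$, let $u_0$ maximize $T_{K_0}$, and put $G=(I-\gamma K_0)^{-1}$. Let $V$ be spanned by the eigenfunctions of $K_0$ with eigenvalue at least $\hat\lambda/2$, and define
\begin{equation}\label{eq:F}
F=V+\operatorname{span}\{G(\theta+u_0),\,G^2(\theta+u_0)\}.
\end{equation}

\begin{theorem}\label{thm:stab}
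Let $W,K_0,K_1$ be admissible, and let $u,u_0,u_1$ be maximizers of $T_W,T_{K_0},T_{K_1}$.
\begin{enumerate}
\item[(i)] With $e=2\gamma(1-\kappa)^{-3}\op{W-K_0}$,
\[
\Reg_W(u_0)\le\min\Big\{2eS\sqrt B,\ \frac{2e^2S^2}{\mar(W)}\Big\},\qquad \|u_0-u\|\le\frac{2eS}{\mar(W)},
\]
where the bounds involving $\mar(W)$ require $\mar(W)>0$.
\item[(ii)] If $\hat\lambda>0$ and $\varepsilon=\op{W-K_0}\vee\op{K_1-K_0}$, then
\[
\Reg_W(u_1)\le C\gamma S^2\Big(\op{P_F(K_1-W)P_F}+\frac{\varepsilon^2}{\hat\lambda}\Big).
\]
\end{enumerate}
\end{theorem}

The linear bound in (i) is a form of Theorem~1 of \citet{KN}. The other two bounds in (i) are of the Davis--Kahan type that they ask for when $\theta\ne0$, with the margin in the role of the gap. Part (ii) needs neither a gap nor a margin. It says that only the error inside the finite-dimensional space $F$ matters to first order.

\begin{remark}[A spectral gap is not enough when $\theta\ne0$]
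Let $\psi$ equal $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1]$. Take $\gamma=B=1$, $\theta=\psi/2$ and $W_\pm=\frac14(1\pm t\psi)\otimes(1\pm t\psi)$ for small $t>0$. Both graphons have gap at least $1/4$, and $\op{W_+-W_-}=t/2$. Their squared resolvents are $I+p\,\varphi_\pm\otimes\varphi_\pm$, where $\varphi_\pm=(1\pm t\psi)/\sqrt{1+t^2}$ and $p\to7/9$ as $t\to0$. The reflection $J=I-2(1\otimes1)$ fixes $\theta$ and exchanges the two problems. So if $u$ is optimal for $W_+$, then $Ju$ is optimal for $W_-$, and
\[
\Reg_{W_+}(Ju)=T_{W_+}(u)-T_{W_-}(u)=\frac{2pt}{1+t^2}\,\ip u1\ip{\theta+u}\psi .
\]
The maximizers lie in $\operatorname{span}\{1,\psi\}$. As $t\to0$ they approach those for $t=0$, which are $\frac9{14}\psi\pm(1-(\frac9{14})^2)^{1/2}$. The regret is therefore of order $t$ and not $t^2$.
\end{remark}

\section{Low-rank estimation in operator norm}\label{sec:est}

\subsection{The estimator}
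Put
\[
\varepsilon_n=n^{-\beta/2}+N^{-\alpha/(2\alpha+1)} .
\]
Let $s$ be the largest power of two not exceeding $n^{\beta/(2\alpha)}\wedge N^{1/(2\alpha+1)}$. Let $\Pi_s$ be the projection onto functions that are polynomials of degree at most $\ell$ on each of $s$ equal subintervals of $[0,1]$. For a symmetric kernel $K$, let $[K]_R$ keep the $R$ eigenvalues of largest modulus, with $[K]_\infty=K$. Define
\[
\widehat W_R=\rho\,[\sym(\Pi_sY_1\Pi_s)]_R .
\]

\begin{theorem}\label{thm:op}
For all $\alpha>0$, $W\in\Sigma(\alpha,H)$ and $1\le R\le\infty$,
\[
\big(\E\op{\widehat W_R-\rho W}^2\big)^{1/2}\le C\rho\big(\varepsilon_n+R^{-\alpha-1/2}\big).
\]
If $\delta\in(0,1]$ and $n\rho\ge\log(3/\delta)$, then with probability at least $1-\delta$,
\[
\op{\widehat W_R-\rho W}\le C\rho\left(\Big(\frac{\log(3/\delta)}n\Big)^{\beta/2}+N^{-\alpha/(2\alpha+1)}+R^{-\alpha-1/2}\right).
\]
\end{theorem}

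For $\alpha>1$ the term $N^{-1/3}$ of \eqref{eq:KN} becomes $N^{-\alpha/(2\alpha+1)}$. This is a strict gain whenever $\rho\ll n^{-1/2}$. For every $\alpha$, the condition $n\rho\gtrsim\log n$ is no longer needed.

\subsection{Lower bound}
All three terms are necessary.

\begin{theorem}\label{thm:oplow}
For all $\alpha>0$ and $1\le R\le\infty$,
\[
\inf_{\operatorname{rank}\widehat W\le R}\ \sup_{W\in\Sigma(\alpha,H)}\E_W\op{\widehat W-\rho W}\ge c\rho\big(\varepsilon_n+R^{-\alpha-1/2}\big).
\]
\end{theorem}

In particular, the smallest rank at which the minimax rate can be attained has order $\varepsilon_n^{-2/(2\alpha+1)}$.

\section{Minimax regret of targeted interventions}\label{sec:regret}

The planner observes $\bA$, knows $\theta,B,\gamma$, and chooses $\hat u$ with $\|\hat u\|^2\le B$. We assume $q=\gamma\rho\le q_0<1$, so that the game is stable for every graphon. The game with kernel $\rho K$ and peer effect $\gamma$ is the same as the game with kernel $K$ and peer effect $q$. We use the second form, so from now on $T_K$, $\Reg_K$, $\mar(K)$ and $G$ are defined with $q$ in place of $\gamma$. Ties are broken by any measurable rule.

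\subsection{A two-stage rule}
Put
\[
\nu=\frac{\log n}N,\qquad r_n=n^{-\beta/2}+\nu^{\beta/(\beta+1)} .
\]
Let $h$ be the smallest number $2^{-j}$, $j\ge0$, that is at least $1\wedge(n^{-1/2}\vee\nu^{1/(\beta+1)})$.

\step{Degrees.} On each dyadic interval $I$ of length $h$ set $\hat d=\avg_{I\times[0,1]}Y_1+\nu/h$. Define the target bandwidth
\[
\omega(x)=h\big(1+\hat d(x)/\|\hat d\|\big).
\]
Starting from $[0,1]$, halve an interval $I$ whenever $\avg_I\omega\le|I|/2$. Then, starting from $[0,1]^2$, cut a square $I\times J$ into four whenever both $I$ and $J$ were halved. This gives a partition $\cQ$ into dyadic squares, which is coarser near vertices of high degree.

\step{Pilot.} Let $\Pi_\cQ$ average a kernel over the squares of $\cQ$, and put $\widetilde K=\sym(\Pi_\cQ Y_2)$. Let $K_0$ be $[\widetilde K]_R$ with its eigenvalues clipped to $[-1,1]$. Compute $\hat\lambda$, $u_0$ and the space $F$ of \eqref{eq:F}.

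\step{Correction.} Put $\Gamma=P_F(\sym Y_3-K_0)P_F$ and $c_0=(1-q_0)/2$. Set $K_1=K_0+\Gamma$ if $\hat\lambda>0$ and $\op\Gamma\le c_0\hat\lambda$, and set $K_1=K_0$ otherwise. Output a maximizer $\hat u$ of $T_{K_1}$.

\medskip
The error of the pilot shrinks with the norm of the graphon.

\begin{prop}\label{prop:pilot}
Let $W\in\Sigma(\alpha,H)$ and $\nu\le1$, and put $r_*=h^\beta+b$. Conditionally on $\xi$, with probability at least $1-C/n$,
\[
\op{\widetilde K-W}^2\le Cr_*\big(\op W+r_*\big).
\]
\end{prop}

So the term $\varepsilon^2/\hat\lambda$ in Theorem~\ref{thm:stab}(ii) is of order $r_*$ as soon as $\op W\gg r_*$. This leads to our main result.

\begin{theorem}\label{thm:main}
Let $R\ge r_n^{-2/(2\alpha+1)}$. The kernel $K_1$ has rank at most $R+1$, and for all $\theta\in L_2[0,1]$ and $B>0$,
\[
\sup_{W\in\Sigma(\alpha,H)}\E_W\Reg_W(\hat u)\le C\gamma\rho\,(\|\theta\|^2+B)\left(n^{-\beta/2}+\Big(\frac{\log n}{N}\Big)^{\beta/(\beta+1)}\right).
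\]
If $n\rho\ge\log n$, the right-hand side is at most $C\gamma\rho(\|\theta\|^2+B)\,n^{-\beta/2}$.
\end{theorem}

\begin{remark}[Adaptation]
If $n\rho\ge\log n$, then $\nu\le1/n$, and $h\asymp n^{-1/2}$ does not depend on $\beta$. With $R=\infty$ the rule then uses neither $\alpha$ nor $H$, and $K_1$ still has rank at most $\sqrt n+1$.
\end{remark}

\subsection{Lower bound without a spectral gap}

\begin{theorem}\label{thm:reglow}
For $\theta=0$ and all $\alpha>0$,
\[
\inf_{\hat u}\sup_{W\in\Sigma(\alpha,H)}\E_W\Reg_W(\hat u)\ge c\,\gamma\rho B\big(n^{-\beta/2}+N^{-\beta/(\beta+1)}\big).
\]
\end{theorem}

Thus, for $n\rho\ge\log n$, the minimax regret has order $\gamma\rho Bn^{-\beta/2}$. This holds for $\theta=0$, and also for the worst $\theta$ with $\|\theta\|^2\le B$. For sparser networks, Theorems~\ref{thm:main} and~\ref{thm:reglow} differ by at most a factor $(\log n)^{\beta/(\beta+1)}$.

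\begin{remark}[Regret versus operator norm]
Let $\alpha>1/2$ and $\log n\le n\rho\ll n^{(\alpha-1/2)\wedge(1/(2\alpha))}$. Then $\varepsilon_n\gg n^{-\beta/2}$. By Theorem~\ref{thm:oplow}, no estimator inserted into a bound that is linear in the operator-norm error can give the minimax regret. This is a statement about such bounds. We do not determine the exact regret of the plug-in rule of \citet{KN}.
\end{remark}

\subsection{Nonzero baseline heterogeneity}
When the margin is positive, no correction is needed. Let $\tilde u$ maximize $T_K$, where $K$ is $\widehat W_R/\rho$ with its eigenvalues clipped to $[-1,1]$ and $R\ge\varepsilon_n^{-2/(2\alpha+1)}$.

\begin{theorem}\label{thm:fast}
For every $\theta$ and every $W\in\Sigma(\alpha,H)$ with $\mar(W)>0$,
\[
\E_W\Reg_W(\tilde u)\le C(\gamma\rho)^2S^2\varepsilon_n^2/\mar(W).
\]
If $\theta$ is a constant $\theta_0>0$, then
\[
\inf_{\hat u}\sup_{W\in\Sigma(\alpha,H)}\E_W\Reg_W(\hat u)\asymp(\gamma\rho)^2B\big(n^{-\beta}+N^{-2\alpha/(2\alpha+1)}\big),
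\]
and $\tilde u$ attains this rate. The constants in the last display also depend on $\theta_0/\sqrt B$.
\end{theorem}

By \eqref{eq:margin}, the margin is bounded below uniformly in $W$ whenever $\theta\ne0$, $B$ and $\gamma$ are fixed and $\rho$ is small enough. In that regime the regret is $O(\rho^2\varepsilon_n^2)$ for every graphon in the class.

\section{Conclusion}
We determined the trade-off between rank and operator-norm risk for H\"older graphons. We also determined the minimax regret of targeted interventions, both without a spectral gap and for a constant positive baseline. Without a gap, the optimal regret can be much smaller than the operator-norm risk. One question remains open: whether the logarithm in Theorem~\ref{thm:main} can be removed when $n\rho\ll\log n$.

\appendix

\section{Proofs of Lemmas~\ref{lem:design} and~\ref{lem:trs}}

The published results (T1)--(T5) used in the appendices are stated in Appendix~\ref{app:tools}.

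\begin{proof}[Proof of Lemma~\ref{lem:design}]
The point $\pi_c(i)/n$ lies in the closure of $U_i$. By \eqref{eq:holder}, $b\le2H(\max_i|\xi_{(i)}-i/n|+1/m)^\beta$, and (T1) gives the tail bound. Each cell value of $Z_c$ has conditional variance at most $\|W\|_\infty/\rho$, and $\sum_i\ip f{1_{U_i}}^2\le\|f\|^2/m$. Since $\rho m^2\ge N/36$, this gives \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trs}]
Write $M=M_K$. The function $\mu\mapsto\|(\mu-M)^{-1}M\theta\|^2$ is continuous and nonincreasing on $(\op M,\infty)$, and tends to zero. If it takes the value $B$, use that $\mu$ and set $u=(\mu-M)^{-1}M\theta$. Otherwise it stays below $B$, and we take $\mu=\op M$. Monotone convergence in an eigenbasis gives $w\perp\varphi$ with $(\mu-M)w=M\theta$ and $\|w\|^2\le B$. Set $u=w+(B-\|w\|^2)^{1/2}\varphi$.

In both cases $M(\theta+u)=\mu u$ and $\|u\|^2=B$. Hence
\[
T_K(v)-T_K(u)=\mu\ip u{v-u}+\tfrac12\ip{M(v-u)}{v-u},\qquad 2\ip u{v-u}=\|v\|^2-B-\|v-u\|^2 .
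\]
This shows that $u$ is a maximizer and proves \eqref{eq:identity}. By \eqref{eq:identity}, any other maximizer $v$ has $\|v\|^2=B$ and $(\mu-M)(v-u)=0$, so it solves the same equation.

Pairing $(\mu-M)u=M\theta$ with $\varphi$ gives $\mar(K)\ip u\varphi=\op M\ip\theta\varphi$. As $\op M\ge1$, the first bound in \eqref{eq:margin} follows. Next, $\theta=(\mu M^{-1}-I)u$ and $0\preceq\mu M^{-1}-I\preceq(\mu(1+\gamma\op K)^2-1)I$. Therefore $\mu\ge(1+\|\theta\|/\sqrt B)(1+\gamma\op K)^{-2}$, which gives the second bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}

Write $M,M_0,M_1$ for the squared resolvents and $\mu,\mu_0,\mu_1$ for the multipliers. Put $z=\theta+u$ and $z_j=\theta+u_j$, all of norm at most $S$. The resolvent identity gives, for admissible $K$ and $K'$,
\begin{equation}\label{eq:lip}
\op{M_K-M_{K'}}\le2\gamma(1-\kappa)^{-3}\op{K-K'} .
\end{equation}
Since $T_{K_j}(u_j)\ge T_{K_j}(u)$,
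\begin{equation}\label{eq:basic}
\Reg_W(u_j)\le(T_{K_j}-T_W)(u_j)-(T_{K_j}-T_W)(u)=\tfrac12\ip{(M_j-M)(z+z_j)}{u_j-u}.
\end{equation}

\step{Part (i).} By \eqref{eq:identity}, \eqref{eq:lip} and \eqref{eq:basic},
\[
\tfrac12\mar(W)\|u_0-u\|^2\le\Reg_W(u_0)\le eS\|u_0-u\| .
\]
Together with $\|u_0-u\|\le2\sqrt B$, this proves all three bounds.

\step{Part (ii).} Now put $e=2\gamma(1-\kappa)^{-3}\varepsilon$, $g=\gamma\hat\lambda$, $P=P_V$ and $P^\perp=I-P$. Put also $E=M_1-M$, $d=u_1-u$ and $x=\|P^\perp d\|$. Then $\op{M-M_0}$ and $\op{M_1-M_0}$ are at most $e$, and $\op E\le2e$. The derivative of $y\mapsto(1-\gamma y)^{-2}$ is at least $2\gamma$ on $[0,\hat\lambda]$, so
\begin{equation}\label{eq:gap}
M_0\preceq(\op{M_0}-g)I\quad\text{on }V^\perp .
\end{equation}
Note that $e^2/g\asymp\gamma\varepsilon^2/\hat\lambda$. If $e>g/4$, then \eqref{eq:basic} gives $\Reg_W(u_1)\le4eS^2\le16e^2S^2/g$, and we are done. Assume $e\le g/4$.

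\step{Step 1. A product bound for the displacement.} Let $v=u-u_0$. Subtracting the two stationarity equations gives
\begin{equation}\label{eq:sub}
(\mu_0-M_0)v+(\mu-\mu_0)u=(M-M_0)z .
\end{equation}
Pair this with $v$. Since $\mu_0-M_0\succeq0$ and $\ip uv=\|v\|^2/2$, we get $(\mu-\mu_0)\|v\|^2\le2eS\|v\|$. Exchanging the two problems yields $|\mu-\mu_0|\,\|v\|\le2eS$. Returning to \eqref{eq:sub},
\[
\|v\|\,\|(\mu_0-M_0)v\|\le eS\|v\|+2eS\sqrt B\le4eS^2 .
\]
The projection $P$ commutes with $M_0$, so \eqref{eq:gap} gives $\|(\mu_0-M_0)v\|\ge g\|P^\perp v\|$. Hence
\begin{equation}\label{eq:product}
\|v\|\,\|P^\perp v\|\le4eS^2/g .
\end{equation}
The same argument proves \eqref{eq:product} for $v_1=u_1-u_0$.

\step{Step 2. The regret controls $x$.} We have $\mu\ge\op M\ge\op{M_0}-e$. So the quadratic form of $\mu-M$ is at least $g-2e\ge g/2$ on unit vectors of $V^\perp$. It is nonnegative on $V$, and $\op{P^\perp MP}\le e$. By \eqref{eq:identity} and $\|d\|\le2S$,
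\begin{equation}\label{eq:lowx}
\Reg_W(u_1)\ge gx^2/4-2eSx .
\end{equation}

\step{Step 3. Splitting the first-order term.} Put $w=2z_0+P(v+v_1)$, so that $z+z_1=w+P^\perp(v+v_1)$ and $\|w\|\le6S$. Let $v_*$ be the longer of $v$ and $v_1$. Then $\|d\|\le2\|v_*\|$ and $v+v_1=2v_*\pm d$. By \eqref{eq:product},
\[
\|P^\perp(v+v_1)\|\,\|d\|\le4\|P^\perp v_*\|\|v_*\|+2Sx\le16eS^2/g+2Sx .
\]
We have
\[
\ip{E(z+z_1)}d=\ip{E(z+z_1)}{P^\perp d}+\ip{EP^\perp(v+v_1)}{Pd}+\ip{Ew}{Pd}.
\]
Therefore \eqref{eq:basic} gives
\begin{equation}\label{eq:upx}
\Reg_W(u_1)\le4eSx+16e^2S^2/g+\tfrac12\ip{Ew}{Pd}.
\end{equation}
Subtract \eqref{eq:lowx} from twice \eqref{eq:upx}, and use $10eSx-gx^2/4\le100e^2S^2/g$. This gives
\begin{equation}\label{eq:almost}
\Reg_W(u_1)\le132\,e^2S^2/g+\ip{Ew}{Pd}.
\end{equation}

\step{Step 4. The remaining term lives on $F$.} For $K\in\{W,K_1\}$ and $D=K-K_0$,
\[
(I-\gamma K)^{-1}=G+\gamma GDG+\gamma^2GDGD(I-\gamma K)^{-1}.
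\]
Squaring both expansions and subtracting,
\[
\op{E-\gamma G(K_1-W)G^2-\gamma G^2(K_1-W)G}\le C\gamma^2\varepsilon^2 .
\]
As $G$ preserves $V$, the four vectors $Gw$, $G^2w$, $GPd$, $G^2Pd$ lie in $F$. Their norms are at most $CS$. Hence
\[
|\ip{Ew}{Pd}|\le CS^2\big(\gamma\op{P_F(K_1-W)P_F}+\gamma^2\varepsilon^2\big).
\]
Since $\gamma\hat\lambda\le1$, inserting this into \eqref{eq:almost} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:op}}

\step{Step 1. Approximation and truncation.} For every integer $k\ge1$, the kernel $\Pi_kW\Pi_k$ is the $L_2$ projection of $W$ onto piecewise polynomials of degree at most $\ell$ in each variable. So $\hs{W-\Pi_kW\Pi_k}\le Ck^{-\alpha}$. This kernel has rank at most $k(\ell+1)$, and the Eckart--Young theorem gives $k(\ell+1)\sigma_{2k(\ell+1)}^2(W)\le Ck^{-2\alpha}$. Thus $\sigma_{R+1}(W)\le CR^{-\alpha-1/2}$, as in \citet{Xu} and \citet{KN}. By Weyl's inequality, every symmetric kernel $K$ satisfies
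\begin{equation}\label{eq:trunc}
\op{[K]_R-W}\le\sigma_{R+1}(K)+\op{K-W}\le2\op{K-W}+CR^{-\alpha-1/2}.
\end{equation}
Clipping the eigenvalues of $K$ to $[-1,1]$ changes it by $(\op K-1)_+\le\op{K-W}$. So clipping at most doubles the error; this will be used later. Finally,
\begin{equation}\label{eq:decomp}
\op{\sym(\Pi_sY_1\Pi_s)-W}\le\op{\Pi_sZ_1\Pi_s}+b+Cs^{-\alpha}.
\end{equation}
By the choice of $s$, we have $s^{-\alpha}\lesssim\varepsilon_n$, $\sqrt{s/N}\le N^{-\alpha/(2\alpha+1)}$ and $s\le\sqrt n\le m$. In particular $s$ divides $m$. Since $n\ge\sqrt N$, also $s\ge N^{c}/2$ for some $c=c(\alpha)>0$.

\step{Step 2. The expected noise.} Condition on $\xi$. A unit function in the range of $\Pi_s$ has supremum norm at most $C\sqrt s$. For two such functions $f$ and $g$, the variable $\ip f{Z_1g}$ is therefore a sum of independent centred terms bounded by $Cs/N$. By \eqref{eq:var} its variance is at most $C/N$.

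In the orthonormal basis of piecewise Legendre polynomials, $\Pi_sZ_1\Pi_s$ consists of $(\ell+1)^2$ blocks of size $s\times s$, one for each pair of degrees. Each block $X$ has independent entries, because $s$ divides $m$. Put $L=\log(2N)$ and $\tau=C'(\sqrt{L/N}+sL/N)$. For $C'$ large, (T2) gives $\P(|X_{ij}|>\tau)\le2(2N)^{-6}$. Also $\E X_{ij}^4\le C$, so $\E[X_{ij}^2;|X_{ij}|>\tau]\le CN^{-3}$.

Split each entry at the level $\tau$ and centre both parts. The matrix of large parts has expected squared Hilbert--Schmidt norm at most $Cs^2N^{-3}\le C/N$. Applying (T3) to the matrix of small parts,
\[
\E\op X\lesssim\sqrt{s/N}+\tau\sqrt L\lesssim\sqrt{s/N}.
\]
The last step uses $L^2\lesssim s$ and $sL^3\lesssim N$, which hold because $N^c/2\le s\le N^{1/(2\alpha+1)}$.

\step{Step 3. Deviations.} By (T4), for $t\ge1$ and with probability at least $1-e^{-t}$,
\[
\op{\Pi_sZ_1\Pi_s}\lesssim\sqrt{s/N}+\sqrt{t/N}+ts/N .
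\]
Combine this with Lemma~\ref{lem:design}, \eqref{eq:trunc} and \eqref{eq:decomp}. With probability at least $1-3e^{-t}$,
\[
\rho^{-1}\op{\widehat W_R-\rho W}\lesssim(t/n)^{\beta/2}+N^{-\alpha/(2\alpha+1)}+R^{-\alpha-1/2}+\sqrt{t/N}+ts/N .
\]
The right-hand side is at most $C(t\varepsilon_n+R^{-\alpha-1/2})$, and integration gives the first claim. If $t=\log(3/\delta)\le n\rho$, the last two terms are each at most $n^{-1/2}$. This gives the second claim. \qed

\section{Proof of Theorem~\ref{thm:oplow}}\label{app:oplow}

We first prove two lemmas that also serve for the regret lower bounds. The first is the warping argument from the proof of Theorem~7 of \citet{KN}, for a piecewise linear warp.

\begin{lemma}\label{lem:warp}
Let $\sigma$ be an increasing piecewise linear bijection of $[0,1]$ with $|\sigma'-1|\le t\le1/2$, and let $W^\sigma(x,y)=W(\sigma(x),\sigma(y))$. Then $\KL(\P_{W^\sigma}\|\P_W)\le4nt^2$.
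\end{lemma}
\begin{proof}
Since $\sigma$ preserves order, sampling from $W^\sigma$ is the same as sampling from $W$ with latent variables $\sigma(\xi_i)$. Their density is within $t/(1-t)\le2t$ of $1$. Apply the data-processing inequality and $\KL\le\chi^2$.
\end{proof}

Fix a nonzero $C^\infty$ function $\psi$ supported in $(0,1/2)$, with $|\psi|\le1$ and $\int\psi=0$. For an integer $s\ge1$, an amplitude $a\in(0,1/4]$, a weight $w\in(0,1]$ and $\zeta\in\{\pm1\}^s$, put
\[
f_\zeta(x)=a\sum_{j=1}^s\zeta_j\,\psi(4sx-s-j+1),\qquad W_f=w\,(\tfrac12+f)\otimes(\tfrac12+f).
\]
The $j$th bump occupies the left half of the $j$th of $s$ equal cells of $[1/4,1/2]$. Let $f_+$ correspond to $\zeta=(1,\dots,1)$, and let $\tau=1/(16\sqrt n)$.

\begin{lemma}\label{lem:family}
There is $c_1>0$ such that the following holds whenever $was^\alpha\le c_1$.
\begin{enumerate}
\item[(a)] If $Nwa^2\le c_1s$, let $\mathcal F=\{f_\zeta:\zeta\in\{\pm1\}^s\}$. Then $\inf_{\hat f}\max_{f\in\mathcal F}\E_{W_f}\|\hat f-f\|\ge ca$.
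\item[(b)] If $s\le2\sqrt n$, let $\mathcal F=\{f_+,f_+(\cdot-\tau)\}$. Then $\inf_{\hat f}\max_{f\in\mathcal F}\E_{W_f}\|\hat f-f\|\ge cas/\sqrt n$.
\end{enumerate}
In both cases all $f\in\mathcal F$ have mean zero and the same norm, and $W_f\in\Sigma(\alpha,H)$.
\end{lemma}
\begin{proof}
The values of $W_f$ lie in $[w/16,9w/16]$. Its derivatives of order $j\in\{0,\dots,\ell+1\}$, apart from the constant term $w/4$, are $O(was^j)$. By interpolation its H\"older constant is $O(was^\alpha)$, so $W_f\in\Sigma(\alpha,H)$ for small $c_1$. The claims on the mean and norm are immediate.

(a) Flipping one sign changes $W_f$ by at most $3wa$, on a set of measure at most $1/(2s)$. For Bernoulli laws with parameters $p$ and $p'$, the divergence is at most $(p-p')^2/(p'(1-p'))$. Conditioning on $\xi$ and summing over pairs of vertices, the two laws of $\bA$ have divergence at most $CNwa^2/s\le Cc_1$. For small $c_1$ their total variation distance is at most $1/2$. Given $\hat f$, let $\hat\zeta_j$ be the sign whose bump is nearer to $\hat f$ on the $j$th cell, and let $\phi\in[0,1]$ be the fraction of wrong signs. Then $\|\hat f-f_\zeta\|\ge\frac12a\|\psi\|\sqrt\phi\ge\frac12a\|\psi\|\phi$. By Assouad's lemma (T5), $\E\phi\ge1/4$ for some $\zeta$.

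(b) Since $4s\tau\le1/2$, each shifted bump stays in its cell. Therefore
\[
\|f_+-f_+(\cdot-\tau)\|=\tfrac12a\|\psi-\psi(\cdot-4s\tau)\|\ge cas\tau .
\]
Here we used that $\|\psi-\psi(\cdot-y)\|/y$ is continuous and positive on $(0,1/2]$ and tends to $\|\psi'\|$ at zero. Let $\sigma$ fix $0$ and $1$, equal $x-\tau$ on $[1/4,3/4]$, and be linear on the two remaining intervals. Then $f_+\circ\sigma=f_+(\cdot-\tau)$ and $|\sigma'-1|\le4\tau$. By Lemma~\ref{lem:warp} the divergence is at most $1/4$, so the total variation distance is below $1/2$. The two-point bound in (T5) finishes the proof.
\end{proof}

\step{The statistical terms.} Take $w=1$ and $a=c's^{-\alpha}$ with $c'$ small. Use Lemma~\ref{lem:family}(a) with $s=\lceil N^{1/(2\alpha+1)}\rceil$. Use Lemma~\ref{lem:family}(b) with $s=\lfloor2\sqrt n\rfloor$ if $\alpha\le1$, and with $s=1$ if $\alpha>1$. One of these families satisfies
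\begin{equation}\label{eq:flow}
\inf_{\hat f}\max_{f\in\mathcal F}\E_{W_f}\|\hat f-f\|\ge c\,\varepsilon_n .
\end{equation}
Now $W_f1=\frac12(\frac12+f)$. So any $\widehat W$ gives an estimator $\hat f=2\widehat W1/\rho-\frac12$ with $\|\hat f-f\|\le2\op{\widehat W-\rho W_f}/\rho$. This proves the bound $c\rho\varepsilon_n$.

\step{The rank term.} Let $R<\infty$, and let $s$ be a power of two with $R+2\le s<2(R+2)$. Let $(\mathsf H_{ij})$ be the symmetric Sylvester--Hadamard matrix of order $s$, and put
\[
K(x,y)=c's^{-\alpha}\sum_{i,j}\mathsf H_{ij}\,\psi(sx-i+1)\,\psi(sy-j+1).
\]
For small $c'$, the graphon $W=\frac12+K$ lies in $\Sigma(\alpha,H)$, by the same derivative bounds as above. The kernel $K$ has $s$ singular values equal to $c'\|\psi\|^2s^{-\alpha-1/2}$. If $\widehat W$ has rank at most $R$, then $\widehat W-\frac\rho2(1\otimes1)$ has rank less than $s$. Hence $\op{\widehat W-\rho W}\ge\rho\,\sigma_s(K)\ge c\rho R^{-\alpha-1/2}$. \qed

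\section{Proof of Proposition~\ref{prop:pilot}}

Condition on $\xi$. Write $\lambda=\op W$, $r=h^\beta$ and $d=W1$. By the choice of $h$,
\begin{equation}\label{eq:h}
h\ge n^{-1/2}\ge1/m,\qquad \nu\le hr .
\end{equation}

\step{Step 1. Degrees.} For a dyadic interval $I$ of length $h$, the variable $X_I=\avg_{I\times[0,1]}Y_1$ is a sum of independent terms with values in $[0,36/(Nh)]$. Its variance is thus at most $36\,\E X_I/(Nh)$. By (T2), with probability at least $1-2n^{-2}$,
\[
|X_I-\E X_I|\le\tfrac12\E X_I+C\nu/h .
\]
Also $|\E X_I-d(x)|\le b+Hr$ for $x\in I$. By a union bound and \eqref{eq:h}, with probability at least $1-2/n$ we have everywhere
\begin{equation}\label{eq:deg}
\hat d\le C(d+r_*),\qquad d\le C(\hat d+r_*).
\end{equation}
Since $\|d\|\le\lambda$, this implies $\|\hat d\|\le C(\lambda+r_*)$. From now on we also condition on $Y_1$, and assume \eqref{eq:deg}.

\step{Step 2. The partition.} Call an interval produced by the halving procedure a leaf if it is not halved. Let $I(x)$ be the leaf containing $x$. As $\omega\ge h$, every leaf has length at least $h$. The square of $\cQ$ containing $(x,y)$ has side $|I(x)|\vee|I(y)|$.

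A leaf satisfies $\avg_I\omega>|I|/2$, so $|I|^3\le4\int_I\omega^2$. Since $\|\omega\|\le2h$, summing over the leaves gives
\begin{equation}\label{eq:size}
\int_0^1|I(x)|^2\,dx\le16h^2 .
\end{equation}
If a leaf $I$ has a parent, the parent was halved, so $\int_I\omega\le2|I|^2$. If $I=[0,1]$, the same bound follows from $\|\omega\|\le2h\le2$. Hence every leaf satisfies
\begin{equation}\label{eq:load}
\avg_I\hat d\le2|I|\,\|\hat d\|/h .
\end{equation}

\step{Step 3. Bias.} By \eqref{eq:holder}, Jensen's inequality and \eqref{eq:size},
\[
\hs{\Pi_\cQ W-W}^2\le4H^2\iint\big(|I(x)|\vee|I(y)|\big)^{2\beta}dx\,dy\le8H^2(16h^2)^\beta .
\]
Also $\|\Pi_\cQ(Q_2-W)\|_\infty\le b$. Thus $\op{\Pi_\cQ Q_2-W}\le Cr_*$.

\step{Step 4. Noise.} Put $e_I=1_I/\sqrt{|I|}$. The operator $\Pi_\cQ Z_2$ acts on the $1/h$-dimensional space of step functions of width $h$. It is a sum of independent centred terms $X_{ij}$, one for each cell $U_i\times U_j$. If that cell lies in $I\times J\in\cQ$ and $Z_2$ takes the value $z_{ij}$ on it, then
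\[
X_{ij}=\frac{z_{ij}}{m^2|I|}\,e_I\otimes e_J,\qquad\op{X_{ij}}\le\frac{36}{Nh}.
\]
The variance of $z_{ij}$ is at most the value of $Q_2/\rho$ on the cell, and $I\times J$ contains $m^2|I|^2$ cells. Therefore
\[
\sum_{i,j}\E X_{ij}X_{ij}^*\preceq\frac{36}N\sum_{I\times J\in\cQ}(\avg_{I\times J}Q_2)\,e_I\otimes e_I .
\]
Each $e_I\otimes e_I$ is dominated by multiplication by $1_I$. So the norm of the last sum is at most $\sup_x\Phi(x)$, where $\Phi(x)$ is the sum of $\avg_{I\times J}Q_2$ over the squares with $x\in I$.

For fixed $x$, the intervals $J$ of these squares partition $[0,1]$, and $|J|=|I|\ge|I(x)|\ge h$. Moreover $\avg_{I\times J}Q_2\le\avg_JW(x,\cdot)+H|J|^\beta+b$. Since $\beta\le1$ and $\sum_J|J|=1$,
\[
\Phi(x)\le\frac{d(x)}{|I(x)|}+\frac{Hh^\beta+b}h .
\]
By \eqref{eq:holder}, \eqref{eq:deg} and \eqref{eq:load},
\[
d(x)\le\avg_{I(x)}d+H|I(x)|^\beta\le C\big(|I(x)|\,\|\hat d\|/h+r_*+|I(x)|^\beta\big).
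\]
Hence $\Phi(x)\le C(\lambda+r_*)/h$. As $W$ and $\cQ$ are symmetric, the same bound holds for $\sum\E X_{ij}^*X_{ij}$. By (T2) and \eqref{eq:h}, with probability at least $1-2/n$,
\[
\op{\Pi_\cQ Z_2}\lesssim\sqrt{(\lambda+r_*)\,\nu/h}+\nu/h\lesssim\sqrt{(\lambda+r_*)\,r}.
\]
Adding the bias proves the proposition, since symmetrization does not increase the error. \qed

\section{Proof of Theorem~\ref{thm:main}}

\step{Step 1. Preliminary bounds.} The vectors $G(\theta+u_0)$ and $G^2(\theta+u_0)$ differ from $\theta+u_0$ by elements of the range of $K_0$. That range also contains $V$. So $\operatorname{rank}K_1\le\operatorname{rank}K_0+1\le R+1$.

We have $\op{K_1}\le1+c_0$. Hence $W$, $K_0$ and $K_1$ are admissible for the peer effect $q$, with $\kappa=(1+q_0)/2$. Theorem~\ref{thm:stab}(i), applied to $K_1$, always gives
\begin{equation}\label{eq:first}
\Reg_W(\hat u)\le CqS^2\op{K_1-W}\le CqS^2 .
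\end{equation}
This proves the theorem if $\nu>1$. Assume $\nu\le1$, so that $r=h^\beta\asymp r_n$.

Write $\lambda=\op W$ and $\varepsilon_0=\op{K_0-W}$. By Proposition~\ref{prop:pilot}, \eqref{eq:trunc} and the choice of $R$,
\begin{equation}\label{eq:eps0}
\varepsilon_0^2\le C_1r_*(\lambda+r_*)
\end{equation}
outside an event of probability at most $C/n$. By \eqref{eq:first}, that event contributes at most $CqS^2/n$ to the expected regret. Lemma~\ref{lem:design} gives $\E r_*\lesssim r_n$. It therefore suffices to fix $(\xi,Y_1,Y_2)$ satisfying \eqref{eq:eps0}, and to show that the conditional expected regret is at most $CqS^2r_*$. All expectations below are over $Y_3$ only.

Choose $C_2\ge1$ so large that $\lambda>C_2r_*$ and \eqref{eq:eps0} imply $\varepsilon_0\le c_0\lambda/8$. If $\lambda\le C_2r_*$, then $\varepsilon_0\lesssim r_*$ and $\hat\lambda\le\lambda+\varepsilon_0\lesssim r_*$. So $\op{K_1-W}\le\varepsilon_0+\hat\lambda\lesssim r_*$, and \eqref{eq:first} suffices. From now on $\lambda>C_2r_*$. Then $\hat\lambda\ge15\lambda/16$ and $\varepsilon_0^2/\hat\lambda\lesssim r_*$.

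\step{Step 2. Reduction to the noise on $F$.} Put $\eta=\op{P_F(\sym Y_3-W)P_F}$, so that $\op\Gamma\le\eta+\varepsilon_0$. We claim that
\begin{equation}\label{eq:eta}
\Reg_W(\hat u)\le CqS^2(\eta+r_*).
\end{equation}
If the correction is rejected, then $\eta\ge c_0\hat\lambda-\varepsilon_0\ge\varepsilon_0$, and \eqref{eq:first} gives \eqref{eq:eta}.

If it is accepted, then $\op{P_F(K_1-W)P_F}=\eta$ and $\op\Gamma\le\hat\lambda$. When $\eta\le\varepsilon_0$ we have $\op\Gamma^2/\hat\lambda\le4\varepsilon_0^2/\hat\lambda$. When $\eta>\varepsilon_0$ we have $\op\Gamma^2/\hat\lambda\le\op\Gamma\le2\eta$. In both cases Theorem~\ref{thm:stab}(ii) gives \eqref{eq:eta}.

\step{Step 3. The dimension of $V$.} Let $k=\dim V\ge1$. By Weyl's inequality, $W$ has $k$ eigenvalues that are at least $\hat\lambda/2-\varepsilon_0\ge\lambda/4$. Since $W\ge0$,
\[
k\lambda^2/16\le\hs W^2\le\|W\|_\infty\ip1{W1}\le\|W\|_\infty\lambda .
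\]
By \eqref{eq:holder}, $W\ge\|W\|_\infty/2$ on some square $I\times J$ of side $t=1\wedge(\|W\|_\infty/4H)^{1/\beta}$. Hence $\lambda\ge\ip{e_I}{We_J}\ge t\|W\|_\infty/2$, which gives $\|W\|_\infty\lesssim\lambda^{\beta/(\beta+1)}$. We have $r\le\lambda\le1$, and $\nu\le r^{(\beta+1)/\beta}$ by \eqref{eq:h}. Therefore
\begin{equation}\label{eq:dim}
k\|W\|_\infty\,\nu\lesssim\lambda^{-\frac{1-\beta}{1+\beta}}\,\nu\le r^{\,2+\frac{1-\beta}\beta-\frac{1-\beta}{1+\beta}}\le r^2 .
\end{equation}

\step{Step 4. The noise on $F$.} Write $P=P_V$ and $P'=P_F-P$. The projection $P'$ has rank at most two, and
\[
\eta\le b+\op{PZ_3P}+\hs{P_FZ_3P'}+\hs{P'Z_3P}.
\]
By \eqref{eq:var}, the last two terms have second moments at most $Ck\|W\|_\infty/N$.

Next, $PZ_3P=\sum_{i,j}z_{ij}\,p_i\otimes p_j$, where $z_{ij}$ are the cell values of $Z_3$ and $p_i=P1_{U_i}$. The space $V$ consists of step functions of width $h$, so $k\le1/h$ and $\|p_i\|^2\le1/(m^2h)$. Each summand thus has norm at most $36/(Nh)$. Since $\sum_i1_{U_i}\otimes1_{U_i}\preceq I/m$, we have $\op{\sum_ip_i\otimes p_i}\le1/m$ and $\sum_j\|p_j\|^2\le k/m$. Both matrix variances are therefore at most $k\|W\|_\infty/(\rho m^2)$. By (T2), \eqref{eq:h} and \eqref{eq:dim},
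\[
\E\eta\lesssim b+\sqrt{k\|W\|_\infty\,\nu}+\nu/h\lesssim r_* .
\]
With \eqref{eq:eta} and $S^2\le2(\|\theta\|^2+B)$, this proves the bound. Finally, $n\rho\ge\log n$ implies $\nu^{\beta/(\beta+1)}\le n^{-\beta/(\beta+1)}\le n^{-\beta/2}$. \qed

\section{Proof of Theorem~\ref{thm:reglow}}

\step{Case 1: $\alpha\le1$.} We use the graphons $W_f$ of Appendix~\ref{app:oplow}. Put $g=\frac12+f$ and $\varphi=g/\|g\|$. Then $\varphi\ge0$ and
\begin{equation}\label{eq:rankone}
M_{W_f}=I+p\,\varphi\otimes\varphi,\qquad p=(1-qw\|g\|^2)^{-2}-1\ge qw/2 .
\end{equation}
For $\|u\|^2\le B$ put $v=|u|/\sqrt B$, so that $\|v\|\le1$ and $0\le\ip v\varphi\le1$. Then
\[
\Reg_{W_f}(u)\ge\frac p2\big(B-\ip u\varphi^2\big)\ge\frac{pB}2\big(1-\ip v\varphi\big)\ge\frac{pB}4\|v-\varphi\|^2 .
\]
The norm $\|g\|\le1$ is the same throughout each family of Lemma~\ref{lem:family}. So $\hat f=\|g\|\,|\hat u|/\sqrt B-\frac12$ is an estimator, and $\Reg_{W_f}(\hat u)\ge qwB\|\hat f-f\|^2/8$.

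Take $a=1/4$ and $w=c's^{-\alpha}$ with $c'$ small. Apply Lemma~\ref{lem:family}(a) with $s=\lceil N^{1/(\alpha+1)}\rceil$, and Lemma~\ref{lem:family}(b) with $s=\lfloor2\sqrt n\rfloor$. In both cases $\max_f\E\|\hat f-f\|^2\ge c$. The regret is thus at least $cqBs^{-\alpha}$, which gives the two terms.

\step{Case 2: $\alpha>1$.} Let $\chi\ge0$ be a small nonzero $C^\infty$ function supported in $[1/8,3/8]$. Put $\chi_1=\chi$, $\chi_2=\chi(\cdot-\frac12)$, $\lambda_0=\|\chi\|^2$ and $W_0=\chi_1\otimes\chi_1+\chi_2\otimes\chi_2$. We may assume $W_0\le1/2$. We build two pairs $W_\pm$.

For the first pair let $t=1/(16\sqrt n)$. Let $\sigma_\pm$ fix $0$ and $1$, map $(1\pm t)/2$ to $1/2$, and be linear in between. Put $W_\pm=W_0^{\sigma_\pm}$. The kink of $\sigma_\pm$ is outside the supports of $\chi_j\circ\sigma_\pm$, so $W_\pm$ is smooth. As $|\sigma'_\pm-1|\le2t$, Lemma~\ref{lem:warp} gives $\KL(\P_{W_\pm}\|\P_{W_0})\le1/16$.

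For the second pair let $t=1/(16\sqrt N)$ and $W_\pm=(1\pm t)\chi_1\otimes\chi_1+(1\mp t)\chi_2\otimes\chi_2$. The Bernoulli bound used in Lemma~\ref{lem:family} gives $\KL(\P_{W_\pm}\|\P_{W_0})\le Nt^2\le1/16$.

For both pairs, $W_\pm\in\Sigma(\alpha,H)$ if $\chi$ is small enough, and $\TV(\P_{W_+},\P_{W_-})\le1/2$ by Pinsker's inequality. Each $W_\pm$ is positive semidefinite and block diagonal with respect to $L_2[0,\frac12]\oplus L_2[\frac12,1]$. Its blocks have norms $(1\pm t)\lambda_0$ and $(1\mp t)\lambda_0$. Hence $\op{W_\pm}=\lambda:=(1+t)\lambda_0$ and $W_++W_-\preceq2\lambda_0I$.

For $0\le y\le\lambda$ we have $(1-q\lambda)^{-2}-(1-qy)^{-2}\ge2q(\lambda-y)$. So, for $\|u\|^2\le B$,
\[
\Reg_{W_\pm}(u)\ge\tfrac12(B-\|u\|^2)+q\ip u{(\lambda-W_\pm)u}.
\]
As in Theorem~10 of \citet{KN}, we add the two regrets:
\[
\Reg_{W_+}(u)+\Reg_{W_-}(u)\ge B-\|u\|^2+2qt\lambda_0\|u\|^2\ge2qt\lambda_0B .
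\]
By (T5), one of the two expected regrets is at least $qt\lambda_0B/2$. The two values of $t$ give the terms $n^{-1/2}$ and $N^{-1/2}$. \qed

\section{Proof of Theorem~\ref{thm:fast}}

In this proof, the constants for $\theta\equiv\theta_0$ may depend on $t=\theta_0/\sqrt B$.

\step{Upper bounds.} The first claim follows from Theorem~\ref{thm:stab}(i) and Theorem~\ref{thm:op}, since clipping at most doubles the error. Now let $\theta\equiv\theta_0$ and $\lambda=\op W$, and take $\varphi\ge0$. Since $W\le1$, we have $\lambda=\ip\varphi{W\varphi}\le\ip1\varphi^2$. By \eqref{eq:margin}, $\mar(W)\ge t\sqrt\lambda$. For $\lambda<1$, \eqref{eq:margin} and $q\le1$ also give
\[
\mar(W)\ge(1+t)(1+\lambda)^{-2}-(1-\lambda)^{-2}.
\]
This last expression is at least $t/2$ for $\lambda$ below a threshold that depends only on $t$. So $\mar(W)\ge c$ uniformly in $W$, and the upper bound follows.

\step{Lower bound.} Use the family in \eqref{eq:flow}, for which $w=1$, with the notation of \eqref{eq:rankone}. We have $\ip\theta\varphi\ge\theta_0/2$. Hence $\mar(W_f)\ge t/2$, and the maximizer $u_f$ is unique. The stationarity equation reads
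\[
(\mu-1)u_f=\theta+p\ip\varphi{\theta+u_f}\varphi .
\]
So $u_f=a_0+a_1f$ for some constants $a_0$ and $a_1$. Any two members of the family are related by an isometry of $L_2[0,1]$ that fixes the constants. By uniqueness, $a_0$ and $a_1$ do not depend on $f$.

The identity $\mar(W_f)\ip{u_f}\varphi=(1+p)\ip\theta\varphi$ shows that $\ip{u_f}\varphi>0$. Also $\mu\le\op{M_{W_f}}S/\sqrt B\le C$. Therefore
\[
a_1=\frac{p\ip\varphi{\theta+u_f}}{(\mu-1)\|g\|}\ge cq\sqrt B .
\]
Given $\hat u$, put $\hat f=(\hat u-a_0)/a_1$. By \eqref{eq:identity},
\[
\Reg_{W_f}(\hat u)\ge\tfrac12\mar(W_f)\,a_1^2\|\hat f-f\|^2\ge cq^2B\|\hat f-f\|^2 .
\]
Now \eqref{eq:flow} and Jensen's inequality give the lower bound $cq^2B\varepsilon_n^2$. \qed

\section{Tools}\label{app:tools}

In this appendix $C$ is an absolute constant.

\begin{itemize}
\item[(T1)] \citep{Massart} For uniform order statistics and $t>0$, $\P(\max_i|\xi_{(i)}-i/n|>\sqrt{t/n})\le2e^{-2t}$.

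\item[(T2)] \citep[Theorem 6.1.1]{Tropp} Let $X_j$ be independent centred $k\times k$ matrices with $\op{X_j}\le L$. Put $v=\op{\sum\E X_jX_j^*}\vee\op{\sum\E X_j^*X_j}$. Then
\[
\P\Big(\op{\textstyle\sum X_j}\ge t\Big)\le2k\exp\Big(\frac{-t^2/2}{v+Lt/3}\Big),\qquad
\E\op{\textstyle\sum X_j}\le\sqrt{2v\log(2k)}+\tfrac13L\log(2k).
\]
The case $k=1$ is Bernstein's inequality.

\item[(T3)] \citep[Corollary 3.12 and Remark 3.13, applied to the symmetric dilation]{BvH} Let an $s\times s$ matrix $X$ have independent centred entries, bounded by $L$ and with variances at most $v$. Then $\E\op X\le C(\sqrt{sv}+L\sqrt{\log(2s)})$.

\item[(T4)] \citep[Theorem 1.1]{KR} Let $X=\sup_f\sum_jf_j(X_j)$, where the $X_j$ are independent and $f$ ranges over a countable class. Assume that $\E f_j(X_j)=0$, $|f_j|\le L$ and $\sum_j\Var f_j(X_j)\le v$ for every $f$. Then $X\le2\E X+C(\sqrt{vt}+Lt)$ with probability at least $1-e^{-t}$.

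\item[(T5)] \citep[Chapter 2]{Tsy} Pinsker's inequality states that $\TV\le\sqrt{\KL/2}$. If two nonnegative losses satisfy $L_0+L_1\ge D$ pointwise, then $\E_0L_0+\E_1L_1\ge D(1-\TV(\P_0,\P_1))$. Assouad's lemma concerns laws $\P_\zeta$, $\zeta\in\{\pm1\}^s$, with $\TV(\P_\zeta,\P_{\zeta'})\le1/2$ whenever $\zeta$ and $\zeta'$ differ in one coordinate. It states that every estimator of $\zeta$ has expected Hamming error at least $s/4$ for some $\zeta$.
\end{itemize}

\end{document}
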